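\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A maximum principle for Toeplitz minors]
{A maximum principle for Toeplitz minors and positivity in the
quantum cohomology of partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rietsch's theorem that on each stratum of the
type $A$ Peterson variety the totally positive points are exactly those
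where all quantum Schubert classes are positive, that these points are
smooth, and that the quantum parameters give an analytic
parameterization of them. The new ingredient is a maximum principle for
the minors of a Toeplitz matrix. It shows that the two kinds of
positivity solve the same extremal problem. It also gives an elementary
proof that the corner minors identify the totally nonnegative unipotent
lower-triangular Toeplitz matrices with a closed orthant.
\end{abstract}
\maketitle

\section{Introduction}

Total nonnegativity of a real matrix means that none of its minors is
negative. For infinite triangular Toeplitz matrices this condition was
settled by Edrei \cite{Edr}, in terms of a product formula for the
generating function. The finite case concerns the group $X$ of complex
matrices
\begin{equation*}
x=\begin{pmatrix}
1&&&\\
a_1&1&&\\
\vdots&\ddots&\ddots&\\
a_{n-1}&\cdots&a_1&1
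\end{pmatrix}
\end{equation*}
and its totally nonnegative part $X_{\ge 0}$. Write $\Delta_m(x)$ for
the minor on the last $n-m$ rows and the first $n-m$ columns. Rietsch
\cite{Rie} found the following parameterization.

\begin{prop}\label{p:param}
The map $\Delta=(\Delta_1,\dotsc,\Delta_{n-1})$ takes $X_{\ge 0}$
homeomorphically onto $\R_{\ge 0}^{n-1}$.
\end{prop}

She deduced it from a stronger result, the main theorem of \cite{Rie},
which is restated below as Theorem~\ref{t:main}. By work of Peterson,
$X$ is a union of strata $X_P$ on which the elements of the quantum
cohomology rings $qH^*(G/P)$ of the partial flag varieties are
functions. The theorem says that (1) there is exactly one point with
prescribed positive quantum parameters at which all Schubert classes are
positive, (2) this point is smooth and depends analytically on the
parameters, and (3) the points so obtained are the totally nonnegative
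matrices in $X_P$.

Part (3) is the hardest. Its proof in \cite{Rie} starts with the full
flag variety, where Kirillov's determinantal formula turns certain
Schubert classes into ratios of minors and a connectedness argument
deals with the others. It then passes to $G/P$ by a restriction theorem,
proved with quantum Schubert polynomials and the quantum straightening
identity. Parts (1) and (2) rest on the Perron--Frobenius theorem,
together with an analysis of the Grassmannian strata and a residue
formula for the quantum Euler class.

Other approaches have appeared since. Rietsch \cite{RieMirror} reproved
the parameterization of the totally nonnegative points by means of
critical points of a mirror superpotential. That argument is elementary,
but it does not give the positivity of the Schubert classes. Lam and
Rietsch \cite{LR} extended Proposition~\ref{p:param} to all Lie types
and compared total positivity with affine Schubert positivity, using the
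geometric Satake correspondence. Lecouvey and Tarrago \cite{LT} studied
$X_{\ge 0}$ through $k$-Schur functions. A recent survey is
\cite{RieSurvey}.

In this paper we prove all three parts, for every $P$. The idea for (3)
is to consider all the \emph{complex} matrices in $X$ with given
absolute values $|\Delta_1|,\dotsc,|\Delta_{n-1}|$. A totally
nonnegative member of this set maximizes every $|a_i|$, by a maximum
principle for the Desnanot--Jacobi identity. A Schubert positive member
also maximizes every $|a_i|$, because the structure constants of
$qH^*(G/P)$ are nonnegative. So the two are the same matrix.

This argument needs no formula for any Schubert class other than the
special ones, no comparison between the rings for different $P$, and no
mirror. As far as we know, the maximum principle
(Lemma~\ref{l:max}) and this use of it are new. For (1) and (2) we keep
the Perron--Frobenius idea of \cite{Rie}, but dispense with
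Grassmannians, Poincar\'e duality and residues.

\subsection{Overview of the paper}
Sections~\ref{s:prelim}--\ref{s:Pet} fix notation and state the results
that we quote. From quantum Schubert calculus these are the
nonnegativity of the structure constants, the presentation of the ring
and the Chevalley formula. We also take as given Peterson's isomorphism,
in terms of which the main theorem is formulated. No other result of
\cite{Rie} is assumed.

In Section~\ref{s:Euclid} the quantum parameters of a Toeplitz matrix
are computed by Euclid's algorithm. Section~\ref{s:TP} contains the
maximum principle and the proof of Proposition~\ref{p:param}. It uses
one classical test for total nonnegativity and no quantum cohomology.
The main theorem is stated in Section~\ref{s:main}, and its three parts
are proved in the last three sections.

\section{Preliminaries}\label{s:prelim}

We work in $G=GL_n(\C)$, with upper and lower triangular subgroups $B^+$
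and $B^-$ and their unipotent radicals $U^+$ and $U^-$. The symmetric
group $W$ is realized by permutation matrices. It has simple reflections
$s_i$, length function $\ell$ and longest element $w_0$. Absolute values
and inequalities of vectors are taken coordinatewise.

We identify $\C^n$ with $\C[z]/(z^n)$, the standard basis being
$1,z,\dotsc,z^{n-1}$. Let $f$ be the matrix of multiplication by $z$.
Then $X$ is the centralizer of $f$ in $U^-$, and $x\in X$ is
multiplication by
\begin{equation*}
a(z)=1+a_1z+\dotsb+a_{n-1}z^{n-1}.
\end{equation*}
We put $a_0=1$, $a_i=0$ for $i<0$, and $\Delta_0=\Delta_n=1$.

\subsection{Parabolics and words}
A parabolic subgroup $P\supseteq B^-$ is given by a set
$I^P=\{n_1,\dotsc,n_k\}$, where $0=n_0<n_1<\dotsb<n_{k+1}=n$. For
$0\le j\le k$ call $\{n_j+1,\dotsc,n_{j+1}\}$ the $j$-th block, and let
$m_j=n_{j+1}-n_j$ be its size. The permutations preserving each block
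form the subgroup $W_P$, whose longest element $w_P$ reverses each
block. Let $W^P$ be the set of shortest representatives for $W/W_P$.

We encode $w\in W^P$ by the word whose $i$-th letter is the number of
the block containing $w\inv(i)$. In this way $W^P$ becomes the set of
all rearrangements of $0^{m_0}1^{m_1}\cdots k^{m_k}$, and $\ell(w)$
becomes the number of inversions of the word.

\section{Quantum cohomology of $G/P$}\label{s:qH}

\subsection{The Schubert basis}
The small quantum cohomology ring $qH^*(G/P)$ is a commutative algebra
over $\C[q_1,\dotsc,q_k]$. It is free as a module, with the Schubert
classes $\si_w$, $w\in W^P$, as basis, and the class of the identity
permutation is the unit. It is graded by $\deg\si_w=\ell(w)$ and
$\deg q_j=m_{j-1}+m_j$. In the products
\begin{equation}\label{e:structure}
\si_u\si_v=\sum_{w\in W^P}N_{u,v}^w(q_1,\dotsc,q_k)\,\si_w
\end{equation}
the polynomials $N_{u,v}^w$ have nonnegative integer coefficients, since
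these coefficients count rational curves. See \cite{Buch,FW}.

\subsection{Generators and relations}
For $1\le j\le k$ and $1\le i\le n_j$ let
$E^{(j)}_i=\si_{s_{n_j-i+1}\cdots s_{n_j}}$ be the special Schubert
class, and let $E^{(j)}_0=1$. Set
\begin{equation*}
p_j(z)=\sum_{i=0}^{n_j}E^{(j)}_iz^{n_j-i},\qquad
p_0(z)=1,\qquad p_{k+1}(z)=z^n .
\end{equation*}
We need the following part of the presentation of Astashkevich--Sadov,
Kim and Ciocan-Fontanine. See also \cite[Section 3.3]{Buch}.

\begin{thm}[\cite{AS,Kim,CF}]\label{t:pres}
There are monic polynomials $c_j(z)$ of degree $m_j$, with coefficients
in $qH^*(G/P)$, such that
\begin{equation}\label{e:rec}
p_{j+1}=c_jp_j-(-1)^{m_j}q_j\,p_{j-1},\qquad 1\le j\le k.
\end{equation}
The $\C$-algebra $qH^*(G/P)$ is generated by the $q_j$ and the
coefficients of $p_1,c_1,\dotsc,c_k$.
\end{thm}

\subsection{The Chevalley formula}
Multiplying $w$ on the right by a reflection exchanges two letters of
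its word. So the quantum Chevalley formula reads as follows.

\begin{thm}[\cite{CF}, {\cite[Section 10]{FW}}]\label{t:Chev}
For $1\le j\le k$ and $w\in W^P$,
\begin{equation*}
\si_{s_{n_j}}\si_w=\sum\si_{w'}+\sum q_{h+1}\cdots q_l\,\si_{w'}.
\end{equation*}
In both sums $w'$ runs over the words obtained from $w$ by exchanging a
letter $h<j$ with a letter $l\ge j$, and only the terms of degree
$\ell(w)+1$ are retained.
\end{thm}

In the second sum the length must drop, so the letter $l$ stands to the
left of the letter $h$. The drop is then $1$, plus $1$ for each
intervening letter equal to $h$ or $l$, plus $2$ for each intervening
letter of value strictly between $h$ and $l$. It has to equal
\begin{equation*}
\deg(q_{h+1}\cdots q_l)-1=1+(m_h-1)+(m_l-1)+2(m_{h+1}+\dotsb+m_{l-1}).
\end{equation*}
This gives the following rule.
\begin{equation}\label{e:rule}
\parbox{0.82\textwidth}{An exchange contributes to the second sum if and
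only if the subword of $w$ formed by all letters with values in $[h,l]$
begins with the chosen $l$ and ends with the chosen $h$.}
\end{equation}

\section{Schubert classes as functions on the Peterson variety}
\label{s:Pet}

The Peterson variety $\Y\subset G/B^-$ is defined by requiring
$g\inv fg$ to vanish above the first superdiagonal. Let $\Y_P$ be its
scheme-theoretic intersection with the Bruhat cell $B^+w_PB^-/B^-$. For
$g\in G$ write $[i_1,\dotsc,i_{n-m}]$ for the minor on the indicated
rows and the last $n-m$ columns, and put
\begin{equation*}
G^m_i(gB^-)=\frac{[m-i+1,m+2,\dotsc,n]}{[m+1,m+2,\dotsc,n]},
\qquad 1\le i\le m.
\end{equation*}

\begin{thm}[Peterson, see {\cite[Theorem 4.2]{Rie}} and its erratum]
\label{t:Pet}
There is an isomorphism $\mathcal O(\Y_P)\cong qH^*(G/P)$ under which
$G^{n_j}_i$ corresponds to $E^{(j)}_i$.
\end{thm}

Thus the $\si_w$ and $q_j$ are functions on $\Y_P$, and we have a
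morphism
\begin{equation*}
\pi=(q_1,\dotsc,q_k):\Y_P\To\C^k.
\end{equation*}
For a complex point $y$ of $\Y_P$ let $p_j^y\in\C[z]$ be the result of
evaluating the coefficients of $p_j$ at $y$. \emph{The polynomials
$p_j^y$ determine $y$}, because division with remainder in \eqref{e:rec}
recovers from them the values of all the generators. The $G^m_i$ and the
structure constants are real, so it follows that complex conjugation of
the flag $y$ conjugates all the $\si_w(y)$ and $q_j(y)$. In particular
$y$ is real exactly when these numbers are real.

Let $\X_P=\Y_P\cap U^-w_0B^-/B^-$ and $X_P=X\cap B^+w_Pw_0B^+$. For
$x\in U^-$ the matrix $x\inv fx$ agrees with $f$ on and above the first
subdiagonal. Hence $xw_0B^-\in\Y$ if and only if $x\inv fx=f$, that is,
$x\in X$. So $x\mapsto xw_0B^-$ is a bijection from the points of $X_P$
to those of $\X_P$. We use it to write $\si_w(x)$, $\pi(x)$ and $p_j^x$
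for $x\in X_P$.

\section{The quantum parameters and Euclid's algorithm}\label{s:Euclid}

The relations \eqref{e:rec} have the shape of Euclid's algorithm, whose
connection with Toeplitz determinants is classical, see \cite{BGY}. This
gives a quick proof of what we need to know about $X_P$. The facts
themselves go back to Peterson, Kostant \cite{Kos} and Rietsch
\cite[Sections 4 and 5]{Rie}.

\begin{lem}\label{l:Euclid}
\begin{enumerate}
\item A matrix $x\in X$ lies in $X_P$ if and only if
$I^P=\{0<m<n\mid\Delta_m(x)\ne0\}$.
\item For $x\in X_P$ there are nonzero numbers $t_0,\dotsc,t_k$ with
\begin{equation*}
p_k^x=t_k\,a(z),\qquad
q_j(x)=\pm\frac{t_j}{t_{j-1}}\ \ (1\le j\le k),\qquad
t_j^{m_j}=\pm\frac{\Delta_{n_{j+1}}(x)}{\Delta_{n_j}(x)}\ \ (0\le j\le k).
\end{equation*}
\item A point of $\Y_P$ at which no $q_j$ vanishes lies in $\X_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in X$. Apply Euclid's algorithm to the coprime polynomials $z^n$
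and $a(z)$, making each term monic. We get
$r_{k+1}=z^n,r_k,\dotsc,r_0=1$, with $r_k$ proportional to $a$ and
\begin{equation}\label{e:Euclid}
r_{j+1}=\gamma_jr_j+\kappa_jr_{j-1},\qquad 1\le j\le k,
\end{equation}
where $\gamma_j$ is a monic polynomial and $\kappa_j\in\C^*$. Define $P$
by $n_j=\deg r_j$, so that $\deg\gamma_j=m_j$.

Let $b_{k+1}=0$ and $b_k=r_k(0)$, and define $b_{k-1},\dotsc,b_0$ by the
same recursion, $b_{j+1}=\gamma_jb_j+\kappa_jb_{j-1}$. Descending
induction shows that $ab_j\equiv r_j\pmod{z^n}$, that
$\deg b_j=n-n_{j+1}$ for $0\le j\le k$, and that the leading
coefficients $t_j$ of the $b_j$ satisfy $\kappa_j=-t_j/t_{j-1}$.
Therefore
\begin{equation*}
x\cdot z^ib_j=z^ir_j,\qquad 0\le j\le k,\quad 0\le i<m_j .
\end{equation*}
Each of the two families $z^ib_j$ and $z^ir_j$ has one member of every
degree $0,\dotsc,n-1$. Ordered by degree, they are the columns of
matrices $b\in B^+$ and $u\in U^+$ respectively. The degrees are matched
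by $n-n_{j+1}+i\mapsto n_j+i$, which is the permutation $w_Pw_0$. So
\begin{equation}\label{e:Bruhat}
xb=u\,w_Pw_0 .
\end{equation}
Thus $x$ lies in $X_P$, and in no other stratum since Bruhat cells are
disjoint.

Now take lower left corner minors in \eqref{e:Bruhat}. The factor $u$
does not change them, and $b$ multiplies the one of size $n-m$ by the
first $n-m$ diagonal entries of $b$. We find that $\Delta_m(x)=0$ unless
$m$ is one of the $n_j$, and that
\begin{equation*}
\Delta_{n_j}(x)\,t_j^{m_j}t_{j+1}^{m_{j+1}}\cdots t_k^{m_k}=\pm1 .
\end{equation*}
This proves (1) and the last formula in (2).

By \eqref{e:Bruhat} we have $xw_0B^-=uw_PB^-$, and $w_P$ only permutes
the last $n_j$ and the first $n-n_j$ positions counted from the right
among themselves. Hence $G^{n_j}_i(xw_0B^-)$ may be computed from the
last $n-n_j$ columns of $u$. It equals the entry of $u$ in position
$(n_j-i+1,n_j+1)$, which is the coefficient of $z^{n_j-i}$ in $r_j$. In
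other words $p_j^x=r_j$. In particular $p_k^x=r_k(0)a=t_ka$, and
comparing \eqref{e:rec} with \eqref{e:Euclid} gives
$q_j(x)=\pm\kappa_j$. This proves (2).

Finally, let $y\in\Y_P$ have all $q_j(y)\ne0$. Then \eqref{e:rec} is
Euclid's algorithm for $z^n$ and $p_k^y$. It ends in $1$, so
$p_k^y(0)\ne0$. By the above, the matrix $x$ with $a=p_k^y/p_k^y(0)$
lies in $X_P$ and has $p_j^x=p_j^y$ for all $j$. Hence $y=xw_0B^-$.
\end{proof}

\begin{cor}\label{c:moduli}
Let $x\in X_P$ and $x'\in X$. Then $|\Delta(x')|=|\Delta(x)|$ if and
only if $x'\in X_P$ and $|\pi(x')|=|\pi(x)|$. In that case $x$ and $x'$
have the same $|t_k|$.
\end{cor}

\begin{proof}
The vector $|\Delta|$ determines $P$ and the $|t_j|$, and hence $|\pi|$.
Conversely, on $X_P$ the ratios $|t_j/t_{j-1}|=|q_j|$ and the relation
$\prod_j|t_j|^{m_j}=|\Delta_n/\Delta_0|=1$ determine the $|t_j|$, and
hence $|\Delta|$.
\end{proof}

\section{Total positivity and the maximum principle}\label{s:TP}

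Consider the triangle $T=\{(l,m)\in\Z^2\mid l,m\ge0,\ l+m\le n\}$. Call
$(l,m)$ \emph{interior} if $l,m\ge1$ and $l+m<n$, and a \emph{boundary}
point otherwise. For $x\in X$ and $(l,m)\in T$ let
\begin{equation*}
D_{l,m}(x)=\det(a_{l+i-j})_{i,j=1}^m
\end{equation*}
be the minor on rows $l+1,\dotsc,l+m$ and columns $1,\dotsc,m$. Then
$D_{l,1}=a_l$, and the boundary values are
\begin{equation*}
D_{l,0}=D_{0,m}=1,\qquad D_{l,n-l}=\Delta_l .
\end{equation*}
At an interior point, the Desnanot--Jacobi identity for the matrix
$(a_{l+i-j})_{i,j=1}^{m+1}$ says
\begin{equation}\label{e:DJ}
D_{l,m}^2=D_{l-1,m}D_{l+1,m}+D_{l,m-1}D_{l,m+1}.
\end{equation}
This relation is familiar from the Pad\'e table \cite{Gragg} and as the
type $A$ $Q$-system \cite{DFK}. We treat it as a boundary value problem
on $T$, to which the standard method of sub- and supersolutions applies.

We use the classical test that a real lower-triangular matrix is totally
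nonnegative if, for every $m$, all of its minors on $m$ consecutive rows
and the first $m$ columns are positive (\cite{Cryer}, see also
\cite[Section 2]{Ando}). So $x\in X_{\ge0}$ whenever all $D_{l,m}(x)$
are positive.

\begin{lem}\label{l:exist}
For every $\delta\in\R_{>0}^{n-1}$ there is an $x\in X_{\ge0}$ with
$\Delta(x)=\delta$ and all $D_{l,m}(x)>0$.
\end{lem}

\begin{proof}
For $d:T\to\R_{>0}$ let $\Phi d$ agree with $d$ on the boundary, and put
\begin{equation*}
(\Phi d)_{l,m}=\sqrt{d_{l-1,m}d_{l+1,m}+d_{l,m-1}d_{l,m+1}}
\end{equation*}
in the interior. The map $\Phi$ is continuous and order preserving. Let
$d^0$ be $1$ where $lm=0$, be $\delta_l$ at $(l,n-l)$ for $0<l<n$, and
be $\min(1,\delta_1,\dotsc,\delta_{n-1})$ in the interior. Then
$d^0\le\Phi d^0$. The function $S_{l,m}=C\,2^{-(l^2+m^2)/2}$ is fixed by
$\Phi$, since both products under the root equal $S_{l,m}^2/2$. For
large $C$ we have $d^0\le S$. So the iterates of $\Phi$ on $d^0$
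increase to a positive solution $d$ of \eqref{e:DJ} with the boundary
values of $d^0$.

Define $x$ by $a_l=d_{l,1}$. Then $D_{l,m}(x)=d_{l,m}$ if $m\le1$ or
$l=0$. Solving \eqref{e:DJ} for $D_{l,m+1}$ extends this equality to all
of $T$, by induction on $m$.
\end{proof}

\begin{lem}[Maximum principle]\label{l:max}
Let $x\in X_{\ge0}$, and let $x'\in X$ be a complex matrix with
$|\Delta(x')|\le\Delta(x)$. Then $|D_{l,m}(x')|\le D_{l,m}(x)$ on $T$.
In particular $|a_i(x')|\le a_i(x)$ for all $i$.
\end{lem}

\begin{proof}
Put $d_{l,m}=D_{l,m}(x)$ and $e_{l,m}=|D_{l,m}(x')|$, and assume first
that all $d_{l,m}$ are positive. Suppose that the maximum $\rho$ of
$e/d$ exceeds $1$. Among the points where it is attained choose $(l,m)$
with $l$ largest. This point is interior, since $e\le d$ on the
boundary, and $e_{l+1,m}<\rho\,d_{l+1,m}$. Now \eqref{e:DJ} gives
\begin{align*}
e_{l,m}^2&\le e_{l-1,m}e_{l+1,m}+e_{l,m-1}e_{l,m+1}\\
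&<\rho^2\,(d_{l-1,m}d_{l+1,m}+d_{l,m-1}d_{l,m+1})=\rho^2d_{l,m}^2,
\end{align*}
a contradiction.

In general we perturb $x$ as in \cite[Section 12]{Rie}. Take any matrix
provided by Lemma~\ref{l:exist} and multiply its entries $a_i$ by
$\ep^i$, where $\ep>0$. The result $u_\ep\in X_{\ge0}$ has all $D_{l,m}$
positive and tends to the identity as $\ep\to0$. All minors of $x$ and
$u_\ep$ are nonnegative and the principal ones equal $1$, so the
Cauchy--Binet formula gives
\begin{equation*}
D_{l,m}(xu_\ep)\ge\max\bigl(D_{l,m}(x),D_{l,m}(u_\ep)\bigr).
\end{equation*}
The first case therefore applies to $xu_\ep$ and $x'$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:param}]
The continuous map $\Delta:X_{\ge0}\to\R_{\ge0}^{n-1}$ is injective by
Lemma~\ref{l:max}. By the same lemma, the preimage of $[0,C]^{n-1}$ is
bounded entrywise by the matrix of Lemma~\ref{l:exist} for
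$\delta=(C,\dotsc,C)$. So the map is proper, and hence closed. Its image
contains $\R_{>0}^{n-1}$, so it is onto.
\end{proof}

\section{The main theorem}\label{s:main}

Let $U^-_{\ge0}$ be the set of totally nonnegative matrices in $U^-$.
The totally nonnegative part $(G/B^-)_{\ge0}$ of the flag variety
\cite{Lus} is the closure of $U^-_{\ge0}w_0B^-/B^-$. As $U^-_{\ge0}$ is
closed in $U^-$, taking this closure adds no points of the open cell
$U^-w_0B^-/B^-$.

\begin{defn}
The \emph{totally positive} parts of the strata are
\begin{equation*}
X_{P,>0}=X_P\cap U^-_{\ge0},\qquad
\Y_{P,>0}=\X_{P,>0}=\X_P\cap(G/B^-)_{\ge0}.
\end{equation*}
They correspond to each other under $x\mapsto xw_0B^-$. A real point is
\emph{Schubert positive} if every $\si_w$, $w\in W^P$, is positive
there. The sets of such points in $\Y_P$, $\X_P$ and $X_P$ are denoted
$\Y^{Schub}_{P,>0}$, $\X^{Schub}_{P,>0}$ and $X^{Schub}_{P,>0}$.
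\end{defn}

\begin{rem}
The definition displayed in the arXiv version of \cite{Rie} has $>0$ in
place of $\ge0$ on the right hand sides. Taken literally this would give
empty sets for $P\ne B^-$. The sets above are the ones described in the
introduction of that paper and used in its proofs.
\end{rem}

\begin{thm}[Rietsch {\cite[Theorem 7.2]{Rie}}]\label{t:main}
\begin{enumerate}
\item The map $\pi$ sends $\Y^{Schub}_{P,>0}$ bijectively onto
$\R_{>0}^k$.
\item The scheme $\Y_P$ is smooth at every point of
$\Y^{Schub}_{P,>0}$, and the inverse bijection
$\R_{>0}^k\to\Y^{Schub}_{P,>0}$ is analytic.
\item We have
$\Y^{Schub}_{P,>0}=\X^{Schub}_{P,>0}=\X_{P,>0}=\Y_{P,>0}$ and
$X^{Schub}_{P,>0}=X_{P,>0}$.
\end{enumerate}
\end{thm}

For $P=G$ all these sets are single points, so we assume $k\ge1$.

\section{Proof of Theorem \ref{t:main}.(1)}\label{s:proof1}

That $\pi$ takes positive values follows from an identity of Rietsch
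\cite[Lemma 9.1]{Rie}, which is immediate in terms of words.

\begin{lem}\label{l:qpos}
Each $q_j$ is positive on $\Y^{Schub}_{P,>0}$.
\end{lem}

\begin{proof}
Let $v=j^{m_j}\cdots k^{m_k}\,0^{m_0}\cdots(j-1)^{m_{j-1}}$. Exchanging
a letter $h<j$ with a letter $l\ge j$ lowers the length of $v$, so the
first sum in Theorem~\ref{t:Chev} is empty. The subword with values in
$[h,l]$ begins with $j$ and ends with $j-1$. By \eqref{e:rule} the
second sum therefore has one term, and
$\si_{s_{n_j}}\si_v=q_j\si_{v'}$ for some $v'\in W^P$.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{l:max}. It expresses a
familiar property of algebras with nonnegative structure constants. For
Grassmannians compare \cite{RieGr}.

\begin{lem}\label{l:dom}
Let $y\in\Y^{Schub}_{P,>0}$, and let $y'\in\Y_P(\C)$ satisfy
$|\pi(y')|\le\pi(y)$. Then $|\si_w(y')|\le\si_w(y)$ for all $w\in W^P$.
\end{lem}

\begin{proof}
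Let $\rho$ be the largest of the ratios $|\si_w(y')|/\si_w(y)$, attained
at $w=v$. By \eqref{e:structure},
\begin{equation*}
\rho^2\si_v(y)^2=|\si_v(y')^2|\le
\sum_wN_{v,v}^w(\pi(y))\,\rho\,\si_w(y)=\rho\,\si_v(y)^2 .
\end{equation*}
Hence $\rho\le1$.
\end{proof}

In particular $\pi$ is injective on $\Y^{Schub}_{P,>0}$. To prove
surjectivity fix $Q\in\R_{>0}^k$. The coordinate ring
\begin{equation*}
R_Q=qH^*(G/P)/(q_1-Q_1,\dotsc,q_k-Q_k)
\end{equation*}
of the fiber $\pi\inv(Q)$ has the $\si_w$ as a basis. Let
$\eta=\sum_{j=1}^k\si_{s_{n_j}}$, and define the nonnegative matrix $M$
by $\eta\,\si_v=\sum_wM_{v,w}\si_w$ in $R_Q$.

\begin{lem}\label{l:irr}
The matrix $M$ is irreducible.
\end{lem}

This is the known strong connectivity of the parabolic quantum Bruhat
graph \cite{LNSSS}, compare also \cite{CL}. We prove it by sorting on a
circle, as in \cite[Section 4]{HST}.

\begin{proof}
Write each word around a circle. Call it a \emph{move} to exchange a
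letter with the next one, when the next one is larger. If a move turns
$v$ into $w$ then $M_{v,w}>0$. This follows from the second sum in
Theorem~\ref{t:Chev} and \eqref{e:rule} if the smaller letter is in
position $n$, and from the first sum otherwise. So it suffices to show
that moves lead from any word to any other. After breaking ties we may
assume that the letters are distinct, since exchanging two formerly
equal letters does not alter the original word.

The smallest letter can always advance, and advancing it $n-1$ times
rotates the word by one place. Hence we need only reach every cyclic
order. For $n\le2$ there is just one. For larger $n$, any move in the
cyclic order of the other $n-1$ letters can be carried out, after
advancing the smallest letter if it is in the way. By induction these
letters can be put in any cyclic order. Then advance the smallest letter
to the required gap.
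\end{proof}

By the Perron--Frobenius theorem, $M$ has an algebraically simple
eigenvalue $\lambda$ whose eigenspace is spanned by a positive vector.
Now $R_Q$ is the product of its local rings $R_{Q,y}$ at the points
$y\in\pi\inv(Q)$, and $\eta$ acts on $R_{Q,y}$ with the single
eigenvalue $\eta(y)$. So there is exactly one point $y_Q$ in the fiber
with $\eta(y_Q)=\lambda$, and
\begin{equation}\label{e:reduced}
R_{Q,y_Q}=\C .
\end{equation}
Evaluating the definition of $M$ at $y_Q$ shows that
$(\si_w(y_Q))_{w\in W^P}$ is an eigenvector for $\lambda$. Its entry at
the identity is $1$, so all its entries are positive. Thus
$y_Q\in\Y^{Schub}_{P,>0}$, and (1) is proved.\qed

\section{Proof of Theorem \ref{t:main}.(2)}

The morphism $\pi$ is flat, because $qH^*(G/P)$ is free over
$\C[q_1,\dotsc,q_k]$. It is unramified at $y_Q$ by \eqref{e:reduced}, so
it is \'etale there. Hence $\Y_P$ is smooth at $y_Q$, and $\pi$ maps a
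neighborhood $V$ of $y_Q$ biholomorphically onto a neighborhood of $Q$.
Let $s$ be the inverse map.

If $Q'$ is real and close to $Q$, then $s(Q')$ and its complex conjugate
both lie in $V$ and map to $Q'$. So $s(Q')$ is real. It is Schubert
positive by continuity, and therefore equal to $y_{Q'}$ by (1). Thus
$Q'\mapsto y_{Q'}$ is analytic near $Q$.\qed

\section{Proof of Theorem \ref{t:main}.(3)}

Lemmas~\ref{l:qpos} and \ref{l:Euclid}(3) give
$\Y^{Schub}_{P,>0}=\X^{Schub}_{P,>0}$. What is left is the equality
$X^{Schub}_{P,>0}=X_{P,>0}$, and for this we compare the two extremal
properties.

\begin{lem}\label{l:same}
If $x\in X^{Schub}_{P,>0}$ and $x'\in X_{\ge0}$ satisfy
$|\Delta(x)|=\Delta(x')$, then $x=x'$.
\end{lem}

\begin{proof}
By Corollary~\ref{c:moduli} we have $x'\in X_P$ and $|\pi(x')|=\pi(x)$,
and $|t_k|$ has the same value $t$ for both matrices. By
Lemma~\ref{l:Euclid}(2), their entries $a_i$ vanish for $i>n_k$ and
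equal $E^{(k)}_{n_k-i}/t_k$ for $0\le i\le n_k$. For $x$ the case $i=0$
shows that $t_k$ is positive, and so equal to $t$. Now
Lemmas~\ref{l:dom} and \ref{l:max}, in this order, give
\begin{equation*}
a_i(x')=\frac{|E^{(k)}_{n_k-i}(x')|}{t}\le
\frac{E^{(k)}_{n_k-i}(x)}{t}=a_i(x)\le a_i(x'),\qquad 0\le i\le n_k .
\end{equation*}
Hence $x=x'$.
\end{proof}

Let $x\in X^{Schub}_{P,>0}$. Proposition~\ref{p:param} provides
$x'\in X_{\ge0}$ with $\Delta(x')=|\Delta(x)|$. By the lemma $x=x'$, so
$x\in X_{P,>0}$.

Conversely let $x'\in X_{P,>0}$. Then $Q=|\pi(x')|$ lies in $\R_{>0}^k$
by Lemma~\ref{l:Euclid}(2), so part (1) provides
$x\in X^{Schub}_{P,>0}$ with $\pi(x)=Q$. Corollary~\ref{c:moduli} gives
$|\Delta(x)|=\Delta(x')$. By the lemma $x'=x$, so $x'$ is Schubert
positive. This completes the proof of Theorem~\ref{t:main}.\qed

\begin{thebibliography}{99}

\bibitem{Ando} T. Ando, \emph{Totally positive matrices}, Linear Algebra
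Appl. \textbf{90} (1987), 165--219.

\bibitem{AS} A. Astashkevich and V. Sadov, \emph{Quantum cohomology of
partial flag manifolds $F_{n_1\dots n_k}$}, Comm. Math. Phys.
\textbf{170} (1995), 503--528.

\bibitem{BGY} R. P. Brent, F. G. Gustavson and D. Y. Y. Yun, \emph{Fast
solution of Toeplitz systems of equations and computation of Pad\'e
approximants}, J. Algorithms \textbf{1} (1980), 259--295.

\bibitem{Buch} A. S. Buch, \emph{Quantum cohomology of partial flag
manifolds}, Trans. Amer. Math. Soc. \textbf{357} (2005), 443--458.

\bibitem{CL} D. Cheong and C. Li, \emph{On the conjecture $\mathcal O$
of GGI for $G/P$}, Adv. Math. \textbf{306} (2017), 704--721.

\bibitem{CF} I. Ciocan-Fontanine, \emph{On quantum cohomology rings of
partial flag varieties}, Duke Math. J. \textbf{98} (1999), 485--524.

\bibitem{Cryer} C. W. Cryer, \emph{The $LU$-factorization of totally
positive matrices}, Linear Algebra Appl. \textbf{7} (1973), 83--92.

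\bibitem{DFK} P. Di Francesco and R. Kedem, \emph{$Q$-systems, heaps,
paths and cluster positivity}, Comm. Math. Phys. \textbf{293} (2010),
727--802.

\bibitem{Edr} A. Edrei, \emph{On the generating functions of totally
positive sequences. II}, J. Analyse Math. \textbf{2} (1952), 104--109.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of
Schubert classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem{Gragg} W. B. Gragg, \emph{The Pad\'e table and its relation to
certain algorithms of numerical analysis}, SIAM Rev. \textbf{14} (1972),
1--62.

\bibitem{HST} F. Hivert, A. Schilling and N. M. Thi\'ery, \emph{Hecke
group algebras as quotients of affine Hecke algebras at level $0$},
J. Combin. Theory Ser. A \textbf{116} (2009), 844--863.

\bibitem{Kim} B. Kim, \emph{Quantum cohomology of partial flag manifolds
and a residue formula for their intersection pairings}, Internat. Math.
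Res. Notices (1995), no.~1, 1--15.

\bibitem{Kos} B. Kostant, \emph{Flag manifold quantum cohomology, the
Toda lattice, and the representation with highest weight $\rho$},
Selecta Math. (N.S.) \textbf{2} (1996), 43--91.

\bibitem{LR} T. Lam and K. Rietsch, \emph{Total positivity, Schubert
positivity, and geometric Satake}, J. Algebra \textbf{460} (2016),
284--319.

\bibitem{LT} C. Lecouvey and P. Tarrago, \emph{Alcove random walks,
$k$-Schur functions and the minimal boundary of the $k$-bounded
partition poset}, arXiv:1801.08313.

\bibitem{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and
M. Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals
I: Lifting the parabolic quantum Bruhat graph}, arXiv:1211.2042.

\bibitem{Lus} G. Lusztig, \emph{Total positivity in reductive groups},
Lie theory and geometry, Progr. Math., vol. 123, Birkh\"auser, 1994,
pp.~531--568.

\bibitem{RieGr} K. Rietsch, \emph{Quantum cohomology rings of
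Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001),
523--553.

\bibitem{Rie} K. Rietsch, \emph{Totally positive Toeplitz matrices and
quantum cohomology of partial flag varieties}, J. Amer. Math. Soc.
\textbf{16} (2003), 363--392; erratum, ibid. \textbf{21} (2008),
611--614. Numbering refers to arXiv:math/0112024.

\bibitem{RieMirror} K. Rietsch, \emph{A mirror construction for the
totally nonnegative part of the Peterson variety}, Nagoya Math. J.
\textbf{183} (2006), 105--142.

\bibitem{RieSurvey} K. Rietsch, \emph{Totally positive Toeplitz
matrices: classical and modern}, arXiv:2509.25163.

\end{thebibliography}

\end{document}
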